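\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\,\mathrm{d}}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bc{\mathbf c}
\def\bx{\mathbf x}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\PS{\mathrm{PS}}
\def\meas{\mathrm{meas}}

\begin{document}

\title[Rado's criterion over Piatetski-Shapiro numbers]{Rado's criterion over Piatetski-Shapiro numbers in four or more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Rado's criterion decides the partition regularity of four-variable linear equations over the numbers $\lfloor n^c\rfloor$ whenever $1<c<11/7$. Chapman, Chow and Holdridge required $c<7/6$. In $s\ge5$ variables we pass their threshold of $2$, reaching $21/10$ when $s=5$ and about $\sqrt s$ when $s$ is large. Density bounds hold in the same ranges. The main ingredient is a restriction estimate below the fourth moment, which goes beyond the range $c<3/2$ of the Hal\'asz--Montgomery--Huxley method.
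\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monochromatic solutions}

Let $s\ge3$, let $c_1,\dots,c_s$ be non-zero integers, and consider
\begin{equation}\label{eq}
\bc\cdot\bx=0,\qquad x_i\ne x_j\quad(i\ne j).
\end{equation}
Rado \cite{Rad} proved that every finite colouring of $\bN$ admits a monochromatic solution precisely when
\begin{equation}\label{rado}
\sum_{i\in I}c_i=0\quad\text{for some non-empty }I\subseteq[s].
\end{equation}
This condition remains necessary over any subset of $\bN$, and one would like to know the sparse sets over which it is sufficient. Chow, Lindqvist and Prendiville \cite{CLP} showed that it suffices over the squares if $s\ge5$, and over the $k$th powers if $s$ is large in terms of $k$. For non-integral $c>1$, the corresponding set is that of the \emph{Piatetski-Shapiro numbers},
\[
\PS_c=\{\lfloor n^c\rfloor:n\in\bN\},\qquad \PS_c(N)=\PS_c\cap[N].
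\]
The following is \cite[Theorem 1.4]{CCH}.

\begin{thm}[Chapman--Chow--Holdridge, 2024]\label{old}
Put $c^\dag(3)=12/11$, $c^\dag(4)=7/6$, and $c^\dag(s)=2$ for $s\ge5$. Assume \eqref{rado}, and let $1<c<c^\dag(s)$. If $N$ is large in terms of $c,\bc,r$, then every $r$-colouring of $\PS_c(N)$ admits a monochromatic solution to \eqref{eq}.
\end{thm}

We enlarge the range for every $s\ge4$. Define
\[
c^\ddag(s)=
\begin{cases}
11/7,&\text{if }s=4,\\
(s+16)/10,&\text{if }5\le s\le12,\\
\lfloor\sqrt s-1/2\rfloor,&\text{if }s\ge13.
\end{cases}
\]

\begin{thm}\label{main}
Let $s\ge4$, assume \eqref{rado}, and let $1<c<c^\ddag(s)$ with $c\notin\bZ$. If $N$ is large in terms of $c,\bc,r$, then every $r$-colouring of $\PS_c(N)$ admits a monochromatic solution to \eqref{eq}.
\end{thm}

\begin{cor}
If $1<c<11/7$, then every finite colouring of $\PS_c$ has a colour class containing distinct $x,y,z,w$ with $x+y+z=w$.
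\end{cor}

Some restriction on $c$ is needed. For almost every $c>s$, Saito \cite{Sai} showed that $x_1+\dots+x_{s-1}=x_s$ has only finitely many solutions in $\PS_c$. In four variables the natural target is the following, which we have not been able to reach.

\begin{prob}\label{prob}
Does Theorem \ref{main} hold for $s=4$ and all $c\in(1,2)$?
\end{prob}

\subsection{Relative sparsity of solution-free sets}

Suppose that the coefficients sum to zero. For $1<c<2$, the work of Saito and Yoshida \cite{SY} implies that subsets of $\PS_c$ without solutions to \eqref{eq} have relative density zero. A quantitative bound for $c<c^\dag(s)$ is given in \cite[Theorem 1.8]{CCH}. That bound extends to our range.

\begin{thm}\label{density}
Let $s\ge4$ and $c_1+\dots+c_s=0$, and let $1<c<c^\ddag(s)$ with $c\notin\bZ$. There is $C=C(c,\bc)>1$ such that, for large $N$, any $A\subseteq\PS_c(N)$ containing no solution to \eqref{eq} satisfies
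\[
|A|\le|\PS_c(N)|\exp\bigl(-C^{-1}(\log\log N)^{1/7}\bigr).
\]
\end{thm}

\subsection{Methods}

As in \cite{CCH}, the framework is Green's transference principle \cite{Gre}, and the range of $c$ is dictated by a restriction estimate. Call $p$ \emph{admissible} for $c$ if
\[
\int_0^1\Bigl|\sum_{X<n\le2X}a_ne(\alpha n^c)\Bigr|^p\d\alpha\ll X^{p-c}
\]
uniformly for $X\in\bN$ and $|a_n|\le1$. We need an admissible $p<s$.

\begin{thm}\label{mean}
Let $c>1$ with $c\notin\bZ$.
\begin{enumerate}[(i)]
\item If $c<11/7$, then some $p<4$ is admissible.
\item If $c<3$, then every $p>\max\{4,10c-16\}$ is admissible.
\item If $c<k\in\bN$, then every $p>k(k+1)$ is admissible.
\end{enumerate}
\end{thm}

Random signs show that no $p<2c$ is admissible, so Problem \ref{prob} marks the limit of this framework in four variables.

Parts (ii) and (iii) are assembled from known tools, and we have not optimised them. In particular, (iii) follows Bourgain's argument \cite{Bou} for integer powers. See \cite{Pou,Bha} for other mean value estimates with non-integral exponents.

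The substance lies in part (i). The mean square and the large value estimates of Hal\'asz, Montgomery and Huxley \cite{Mon,Hux} give it for $c<3/2$. They fail at $c=3/2$ on account of values of size $X^{3/4}$. This obstacle was overcome by Guth and Maynard \cite{GM} for the phase $\log n$, and by de Faveri and Pandey \cite{dFP} for small perturbations of $\sqrt n$. Both arguments use special features of their phases. For $n^c$ we proceed in two steps.
\begin{enumerate}
\item Separation: a spacing estimate in the style of Fouvry and Iwaniec \cite{FI} lets us assume that the large values are widely separated. The hypothesis $|a_n|\le1$ enters here, much as it does in the energy bounds of \cite{GM,dFP}.
\item Cancellation: Poisson summation leads to bilinear forms over the set of large values. On a $\Delta$-separated set, we improve the Hausdorff--Young bound for these forms by a factor of $\Delta^{1/8}$. We cut the matrix into blocks, take the fourth moment of the singular values of each block, and apply a two-dimensional large sieve to all of the blocks together.
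\end{enumerate}
The second step is related to the double large sieve of Bombieri and Iwaniec \cite{BI}, and in spirit to the fractal uncertainty principle of Bourgain and Dyatlov \cite{BD}.

\subsection*{Organisation}
Section \ref{sec2} gives Fourier decay for every non-integral $c$. The bilinear estimate occupies Section \ref{sec3}, and Theorem \ref{mean} is proved in Section \ref{sec4}. We deduce Theorems \ref{main} and \ref{density} in Section \ref{sec5}.

\subsection*{Notation}
Put $[N]=\{1,\dots,N\}$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\bZ$. Fourier transforms are $\hat f(\alpha)=\sum_xf(x)e(\alpha x)$ on $\bZ$, and likewise on $\bR$. Implied constants may depend on $c,\bc,r,p,k$ and on an arbitrarily small $\eps>0$. Throughout, $c>1$ is not an integer. When a scale $X$ is in use, we write $\xi_n=(n/X)^c$.

\section{Fourier decay}\label{sec2}

Define $\nu(\lfloor n^c\rfloor)=cn^{c-1}$ when $\lfloor n^c\rfloor\le N$, and let $\nu$ vanish elsewhere.

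\begin{prop}[Fourier decay]\label{decay}
There is $\chi=\chi(c)>0$ such that $\|\hat\nu-\hat1_{[N]}\|_\infty\ll N^{1-\chi}$.
\end{prop}

We first record that, for some $\sigma=\sigma(c)>0$ and all intervals $I\subseteq[X/2,3X]$,
\begin{equation}\label{vdc}
\sum_{n\in I}e(t\xi_n)\ll X^{1-\sigma}\qquad(X^{1/2}\le|t|\le X^{3c}).
\end{equation}
Indeed, choose $j\ge2$ with $X^{j-3/2}\le|t|\le X^{j-1/2}$. Since $c\notin\bZ$, the $j$th derivative of the phase has order $|t|X^{-j}$, and van der Corput's $j$th derivative test \cite[Theorems 5.9, 5.11 and 5.13]{Tit} gives \eqref{vdc}.

\begin{proof}[Proof of Proposition \ref{decay}]
Put $Y=N^{1/c}$. Let $\rho$ be the signed measure obtained by placing mass $cn^{c-1}$ at $n^c$ for each $n\le Y$ and subtracting Lebesgue measure on $[0,N]$. We claim that, for some $\chi\in(0,1/(3c))$,
\begin{equation}\label{rho}
\int e(\zeta x)\d\rho(x)\ll N^{1-3\chi}\qquad(|\zeta|\le2N).
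\end{equation}
If $|\zeta|N\le Y^{3/4}$, then Euler summation bounds the integral by $O(NY^{-1/4})$. Otherwise, Lebesgue measure and the terms $n\le Y^{1-1/(4c)}$ contribute $O(NY^{-1/4})$. On each remaining dyadic range we apply \eqref{vdc}, with $t=\zeta X^c$, and partial summation. This proves \eqref{rho}.

For $0\le\alpha\le1$ we have
\[
\hat\nu(\alpha)-\hat1_{[N]}(\alpha)=\int e(\alpha x)e(-\alpha\{x\})\d\rho(x)+O(N^{1-1/c}).
\]
Put $\theta=N^{-\chi}$. Take a smooth $1$-periodic function $w:\bR\to[0,1]$ which is $1$ for $\|x\|\le\theta$, vanishes for $\|x\|\ge2\theta$, and has $w^{(j)}\ll_j\theta^{-j}$. The $j$th Fourier coefficients of $w$ and of $(1-w(x))e(-\alpha\{x\})$ are $O(\theta^{-2}(1+|j|)^{-2})$. Using \eqref{rho} for $|j|\le N$, and the trivial bound otherwise, we obtain
\[
\Bigl|\int e(\alpha x)(1-w(x))e(-\alpha\{x\})\d\rho\Bigr|+\Bigl|\int w\d\rho\Bigr|\ll N^{1-\chi}.
\]
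The remaining part is at most $\int w\d|\rho|=\int w\d\rho+O(\theta N)\ll N^{1-\chi}$.
\end{proof}

\section{A bilinear estimate for separated sets}\label{sec3}

We need a discrete form of H\"ormander's $L^2$ estimate \cite{Hor}.

\begin{lemma}\label{sieve}
Fix compact rectangles $\Omega_1,\Omega_2\subset\bR^2$. On a fixed neighbourhood of $\Omega_1\times\Omega_2$, let $\Phi(\mathbf p,\mathbf q)$ be smooth and real-valued, with each derivative $O(1)$ and with $|\det(\partial_{p_i}\partial_{q_j}\Phi)|\gg1$. Let $\lambda\ge1$, and for $i=1,2$ let $\cP_i\subset\Omega_i$ have at most $\mu_i$ points in any square of side $1/\lambda$. Then
\[
\sum_{\mathbf p\in\cP_1}\sum_{\mathbf q\in\cP_2}e(\lambda\Phi(\mathbf p,\mathbf q))\ll\lambda\bigl(\mu_1\mu_2|\cP_1||\cP_2|\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
After splitting into $O(1)$ pieces, we may assume that $\cP_1$ and $\cP_2$ lie in discs so small that
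\[
|\nabla_{\mathbf q}\Phi(\mathbf p,\mathbf q)-\nabla_{\mathbf q}\Phi(\mathbf p',\mathbf q)|\gg|\mathbf p-\mathbf p'|
\]
on their triples. Let $w\ge0$ be a smooth function which is $1$ on the double of the second disc and is supported in its triple. Put $F(\mathbf q)=\sum_{\mathbf p\in\cP_1}e(\lambda\Phi(\mathbf p,\mathbf q))$. Sobolev's inequality on squares of side $\asymp1/\lambda$ gives
\[
\sum_{\mathbf q\in\cP_2}|F(\mathbf q)|^2\ll\mu_2\lambda^2\sum_{|\mathbf j|\le2}\int w\,\bigl|\lambda^{-|\mathbf j|}\partial^{\mathbf j}F\bigr|^2.
\]
Expand the squares. The amplitudes have bounded derivatives, and all derivatives of $\Phi(\mathbf p,\cdot)-\Phi(\mathbf p',\cdot)$ are $O(|\mathbf p-\mathbf p'|)$. By integration by parts, each integral is therefore
\[
\ll\sum_{\mathbf p,\mathbf p'\in\cP_1}(1+\lambda|\mathbf p-\mathbf p'|)^{-3}\ll\mu_1|\cP_1|.
\]
Cauchy's inequality completes the proof.
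\end{proof}

\begin{prop}[Bilinear estimate]\label{bilinear}
Fix $\beta>0$, a real number $\kappa\ne0$, and $V\in C_c^\infty(0,\infty)$. Let $\Delta$ be sufficiently large, let $U\ge\Delta$, and put $\psi(x)=\kappa U(x/U)^{-\beta}$. If $\cR$ is a $\Delta$-separated set of $R$ real numbers and $|a_t|,|b_u|\le1$, then
\[
\sum_{t,u\in\cR}a_tb_uV\Bigl(\frac{t-u}U\Bigr)e(\psi(t-u))\ll U^\eps\Bigl(\frac{U^{1/4}R^{3/2}}{\Delta^{1/8}}+\frac{U^{1/2}R^{5/4}}{\Delta^{1/2}}\Bigr).
\]
\end{prop}

\begin{proof}
Let $V$ be supported in $[z_1,z_2]$, where $z_1>0$, and cut $\bR$ into intervals of length $z_1U/4$. Each interval interacts with $O(1)$ others, and $z_1U/2\le t-u\le2z_2U$ throughout an interacting pair. Both exponents of $R$ exceed $1$, so it suffices to treat one pair, with $R$ now the number of points in its two intervals. In particular,
\begin{equation}\label{Rsmall}
R\ll U/\Delta.
\end{equation}
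By Fourier inversion we may absorb $V$ into the coefficients. It remains to bound
\[
S=\sum_t\sum_ua_tb_ue(\psi(t-u)),
\]
where $t$ and $u$ run over the points of $\cR$ in the first and second interval respectively. If $R\le\Delta^{1/2}$ then $|S|\le R^2\ll R^{3/2}(U/\Delta)^{1/4}\Delta^{1/8}$, which is acceptable. We therefore assume that $R>\Delta^{1/2}$.

Put
\[
\ell=U\Delta^{-1/2},\qquad A=\lceil R\Delta^{-1/2}\rceil.
\]
Divide the points $t$ into $O(\Delta^{1/2})$ groups $I$, each with diameter at most $\ell$ and with at most $A$ elements. Divide the points $u$ into groups $J$ in the same way. Let $M_{I,J}$ be the matrix $(e(\psi(t-u)))_{t\in I,u\in J}$. The contribution $S_{I,J}$ of this block satisfies
\[
|S_{I,J}|^4\le A^4\|M_{I,J}\|_{\mathrm{op}}^4\le A^4\operatorname{tr}\bigl((M_{I,J}M_{I,J}^*)^2\bigr).
\]
There are $O(\Delta)$ blocks, so H\"older's inequality gives
\begin{equation}\label{SZ}
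|S|^4\ll\Delta^3A^4Z\ll\Delta R^4Z,
\end{equation}
where
\[
Z=\sum_{(t,t')}\sum_{(u,u')}e\bigl(\psi(t-u)-\psi(t'-u)-\psi(t-u')+\psi(t'-u')\bigr).
\]
Here $(t,t')$ runs over all pairs lying in a common group, and so, independently, does $(u,u')$.

The terms with $t=t'$ or $u=u'$ contribute $O(R^2A)$. Reversing a pair conjugates the summand, so for the other terms it is enough to consider $t'=t+h_1$ and $u'=u+h_2$ with $h_1,h_2>0$. Let $Z(H_1,H_2)$ be the contribution from $H_i\le h_i<2H_i$, where $\Delta\le H_i\le\ell$. After a common translation of $t$ and $u$, we may assume that $t,u\ll U$. Write
\[
t=Ux,\quad h_1=H_1v,\quad u=Uy,\quad h_2=H_2w,\quad\lambda=H_1H_2/U,
\]
and let $\cP_1$ and $\cP_2$ be the resulting sets of points $(x,v)$ and $(y,w)$. Then
\begin{equation}\label{Psize}
|\cP_i|\ll R\min\{A,H_i/\Delta\},\qquad\lambda\le U/\Delta.
\end{equation}
We claim that
\begin{equation}\label{ZH}
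Z(H_1,H_2)\ll\frac{RU}\Delta\Bigl(A+\frac U{\Delta^2}\Bigr).
\end{equation}
If $\lambda<1$, this follows from \eqref{Rsmall} and the trivial bound $|\cP_1||\cP_2|\ll R^2U/\Delta^2$.

Suppose that $\lambda\ge1$. The phase is
\[
-h_1h_2\int_0^1\!\!\int_0^1\psi''(t-u+\tau_1h_1-\tau_2h_2)\d\tau_1\d\tau_2=\lambda\Phi(x,v;y,w),
\]
where, with $g(z)=z^{-\beta-2}$,
\[
\Phi=-\kappa\beta(\beta+1)\,vw\,g(x-y)+O(\Delta^{-1/2}).
\]
Since $H_i/U\le\Delta^{-1/2}$, each derivative of the error term is also $O(\Delta^{-1/2})$. The mixed Hessian of $vw\,g(x-y)$ has determinant
\[
\det\begin{pmatrix}-vwg''&vg'\\-wg'&g\end{pmatrix}=vw\bigl((g')^2-gg''\bigr)=-(\beta+2)vw(x-y)^{-2\beta-6}.
\]
This is bounded away from zero, so Lemma \ref{sieve} applies once $\Delta$ is large.

A square of side $1/\lambda$ confines $t$ to an interval of length $U/\lambda\ge\Delta$. Given $t$, it confines $t'$ to an interval of length $H_1/\lambda=U/H_2$. Arguing likewise for $(u,u')$, we may take
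\[
\mu_1\ll\frac U{\lambda\Delta}\Bigl(1+\frac U{H_2\Delta}\Bigr),\qquad
\mu_2\ll\frac U{\lambda\Delta}\Bigl(1+\frac U{H_1\Delta}\Bigr).
\]
Hence
\[
Z(H_1,H_2)\ll\frac U\Delta\prod_{i=1}^2\Bigl(|\cP_i|\Bigl(1+\frac U{H_i\Delta}\Bigr)\Bigr)^{1/2},
\]
and \eqref{ZH} follows from \eqref{Psize}.

By \eqref{Rsmall}, the right-hand side of \eqref{ZH} also dominates $R^2A$. Summing over dyadic $H_1,H_2$ and returning to \eqref{SZ}, we conclude that
\[
|S|^4\ll(\log U)^2\bigl(R^6U\Delta^{-1/2}+R^5U^2\Delta^{-2}\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The same proof applies to $\psi(x)=x^3/U^2$. For that phase, the multiples of $U^{2/3}$ show that the exponent $1/8$ cannot be increased.
\end{remark}

\section{Fourier restriction}\label{sec4}

In this section we prove Theorem \ref{mean}. We may assume that $X$ is large. For $0<\delta\le1$, put
\[
T=X^c,\qquad P=\delta^{-2},\qquad D(t)=\frac1X\sum_{X<n\le2X}a_ne(t\xi_n),
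\]
and let $\cE=\{t\in[0,T]:|D(t)|\ge\delta\}$. Admissibility of $p$ means that $\int_0^T|D|^p\ll1$. Since $|D|\le1$, a bound $\meas(\cE)\ll P^q$ which is uniform in $\delta$ shows that every $p>2q$ is admissible.

\subsection{Classical large value estimates}

Fix a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-2,2]$ and with $\hat\phi$ supported in $[-1,1]$. Expanding $\int|D(t)|^2\phi(t/T)\d t$ gives
\begin{equation}\label{L2}
\meas(\cE)\ll X^{c-1}P.
\end{equation}

Fix also a smooth $W\ge1_{[1,2]}$ supported in $[1/2,3]$, and put
\[
K(t)=\frac1X\sum_nW(n/X)e(t\xi_n).
\]
Let $\cR\subseteq\cE$ have $R$ elements, and choose $\gamma_t$ so that $\gamma_tD(t)=|D(t)|$. Cauchy's inequality yields the Hal\'asz--Montgomery inequality
\begin{equation}\label{HM}
\frac{R^2}P\le\frac1X\sum_nW(n/X)\Bigl|\sum_{t\in\cR}\gamma_te(t\xi_n)\Bigr|^2=\sum_{t,u\in\cR}\gamma_t\overline{\gamma_u}K(t-u).
\end{equation}
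Suppose that $|K(t)|\le O((1+|t|)^{-2})+1/(2P)$ for $|t|\le T_0$. Then \eqref{HM} shows that a $1$-separated subset of $\cE$ has $O(P)$ points in any interval of length $T_0$, and so
\begin{equation}\label{subdiv}
\meas(\cE)\ll P(1+T/T_0).
\end{equation}

By Poisson summation, $K(t)=\sum_{m\in\bZ}\int W(x)e(tx^c-mXx)\d x$. Let $t\ge0$, and put $\beta=1/(c-1)$ and $\kappa=-(1-1/c)c^{-\beta}$. The term $m=0$ is $O((1+t)^{-2})$, and a term with $m<0$ is $O((mX)^{-2})$. For $m\ge1$ and $U=mX$, the stationary point is $(ct/U)^{-\beta}$, and the phase there is
\[
\psi_m(t)=\kappa U(t/U)^{-\beta}.
\]
We use stationary phase, with error $O(U^{-3/2})$, when $t\asymp U$, and integration by parts otherwise. For a fixed $V\in C_c^\infty(0,\infty)$, this gives
\begin{equation}\label{dual}
K(t)=\sum_{m\ge1}\frac{V(t/(mX))}{(mX)^{1/2}}\,e(\psi_m(t))+O\bigl((1+t)^{-2}+X^{-3/2}\bigr).
\end{equation}
In particular,
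\begin{equation}\label{K2}
K(t)\ll(1+|t|)^{-2}+|t|^{1/2}/X\qquad(t\in\bR).
\end{equation}
Taking $T_0$ to be a small multiple of $X^2/P^2$ in \eqref{subdiv}, we obtain the analogue of Huxley's estimate:
\begin{equation}\label{Hux}
\meas(\cE)\ll P+X^{c-2}P^3.
\end{equation}

\subsection{Separating the large values}

The next lemma is a variant of the spacing estimate in \cite{FI}. We include a proof.

\begin{lemma}\label{spacing}
Let $1<c<2$ and $1\le P\le X^{(3-c)/2}$. There are $O(PX^{3-c})$ quadruples of integers in $(X,2X]$ such that
\[
0<n_1-n_2\le P,\qquad0<n_3-n_4\le P,\qquad|n_1^c-n_2^c-n_3^c+n_4^c|\le1.
\]
\end{lemma}

\begin{proof}
Put $h=n_1-n_2$ and $h'=n_3-n_4$. Any solution has $h\asymp h'$, so it suffices to show that there are $O(QX^{3-c})$ solutions with $h,h'\asymp Q$, for each dyadic $Q\le P$. Let $y=(n_1+n_2)/2$ and $y'=(n_3+n_4)/2$. Then
\[
(n_1^c-n_2^c)^\beta=(ch)^\beta G_h(y),\qquad G_h(y)=yE(h/y),
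\]
where $E$ is smooth and even near $0$, with $E(0)=1$. Thus $G_h'=1+O(Q^2/X^2)$, and each solution satisfies
\begin{equation}\label{curve}
G_{h'}(y')=(h/h')^\beta G_h(y)+O(\theta),\qquad\theta=X^{2-c}/Q.
\end{equation}
If $\theta\gg1$, then there are $O(\theta)$ choices of $y'$ for each $h,h',y$, and the bound follows. We may therefore assume that $\theta$ is small.

Put $L=\min\{X,\theta X^2/Q^2\}$, which is at least $1$. Cut the range of $y$ into $O(X/L)$ intervals of length $L$. For given $h,h'$ and a given interval, compare each solution with one having the least $y$. By \eqref{curve}, the difference of the two pairs $(y,y')$ is an integer vector $(l,l')$ with
\[
0\le l\le L,\qquad l'=(h/h')^\beta l+O(\theta).
\]
If $l=0$ then $l'=0$, and otherwise $l'\asymp l$.

We count the tuples $(h,h',l,l')$ with $l\asymp L_1$, $\gcd(h,h')=d$ and $\gcd(l,l')=d'$. The $O(Q^2/d^2)$ numbers $(h/h')^\beta$ are separated by $\gg d^2/Q^2$. The same holds for the numbers $l'/l$, with $L_1/d'$ in place of $Q/d$. The number of pairs within $O(\theta/L_1)$ of one another is therefore
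\[
\ll\min\Bigl\{\frac Qd,\frac{L_1}{d'}\Bigr\}^2+\frac\theta{L_1}\Bigl(\frac{QL_1}{dd'}\Bigr)^2\le\frac{QL_1}{dd'}+\frac{\theta Q^2L_1}{(dd')^2}.
\]
Summing over $d,d'$ and dyadic $L_1\le L$, we find that the number of solutions is
\[
\ll\frac XL\bigl(Q^2+QL(\log X)^2+\theta Q^2L\bigr)\ll Q^2+Q^5X^{c-3}+QX(\log X)^2+QX^{3-c}.
\]
Each term is $O(QX^{3-c})$.
\end{proof}

\begin{lemma}\label{separate}
Let $1<c<2$ and $P\le X^{(3-c)/2}$, and put $\Delta=X/P$. If $\cE$ meets exactly $M$ of the intervals $[j\Delta,(j+1)\Delta)$, $j\in\bZ$, then
\[
\meas(\cE)\ll M+PM^{1/2}.
\]
\end{lemma}

\begin{proof}
If $J$ is one of these $M$ intervals and $t\in J$, then
\begin{align*}
\frac{\meas(\cE\cap J)}P&\le\int|D(u)|^2\phi\Bigl(\frac{u-t}\Delta\Bigr)\d u\\
&=\frac\Delta{X^2}\sum_{n,n'}a_n\overline{a_{n'}}\,\hat\phi(\Delta(\xi_n-\xi_{n'}))\,e(t(\xi_n-\xi_{n'})).
\end{align*}
The diagonal contributes $O(1/P)$. Let $G(t)$ be the sum of the other terms, all of which have $|n-n'|\le P$. Since $|a_n|\le1$, Lemma \ref{spacing} gives
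\[
\int_0^{2T}|G|^2\le\int|G(t)|^2\phi(t/T)\d t\ll\frac{\Delta^2T}{X^4}\,PX^{3-c}=\Delta.
\]
Averaging over $t\in J$ shows that $\meas(\cE\cap J)\ll1+P\Delta^{-1}\int_J|G|$. Now sum over $J$ and apply Cauchy's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{mean} (i)}

Put $\eta=(11-7c)/100$. We show that
\begin{equation}\label{goal}
\meas(\cE)\ll P^{2-\eta}.
\end{equation}
This follows from \eqref{L2} if $P\ge X^{c-1+\eta}$, and from \eqref{Hux} if $P\le X^{2-c-\eta}$. Suppose, then, that
\begin{equation}\label{range}
X^{2-c-\eta}<P<X^{c-1+\eta}.
\end{equation}
Since $c-1+\eta<(3-c)/2$, Lemma \ref{separate} applies. With $\Delta$ and $M$ as in that lemma, $\cE$ has a $\Delta$-separated subset with at least $M/2$ elements.

Put $T_0=X^{c+2\eta}/P$, and let $C$ be a large constant. Suppose that $R=\lceil CP\rceil$ points of this subset lie in an interval of length $T_0$. Apply \eqref{HM} to them and insert \eqref{dual}, noting that the terms with $t<u$ are conjugate to those with $t>u$. The diagonal and the error terms contribute $O(R)$. Only $m\ll T_0/X$ occur, and for each of these we apply Proposition \ref{bilinear} with $U=mX$. This gives
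\[
\frac{R^2}P\ll R+X^{\eps-1}\Bigl(\frac{T_0^{3/4}R^{3/2}}{\Delta^{1/8}}+\frac{T_0R^{5/4}}{\Delta^{1/2}}\Bigr).
\]
Divide by $R$, substitute the values of $T_0$ and $\Delta$, and use the lower bound in \eqref{range}. For small $\eps$, we obtain
\begin{align*}
C&\ll1+C^{1/2}X^{2\eta+\eps}\bigl(X^{(6c-9)/8}P^{-1/8}+X^{c-3/2}P^{-1/4}\bigr)\\
&\ll1+C^{1/2}X^{3\eta}\bigl(X^{(7c-11)/8}+X^{(5c-8)/4}\bigr).
\end{align*}
Both resulting exponents of $X$ are negative, so this is impossible if $C$ is large enough.

Every interval of length $T_0$ therefore contains $O(P)$ points of our subset. As $P\le X$, it follows that
\[
M\ll P(1+T/T_0)=P+P^2X^{-2\eta}\ll P^{2-2\eta}.
\]
Lemma \ref{separate} now gives \eqref{goal}, so every $p>4-2\eta$ is admissible.

\subsection{Proof of Theorem \ref{mean} (ii) and (iii)}

By \eqref{vdc} and \eqref{K2}, after reducing $\sigma$ if necessary, we have $K(t)\ll(1+|t|)^{-2}+X^{-\sigma}$ for $|t|\le T$. Thus \eqref{subdiv} gives $\meas(\cE)\ll P$ when $P\le X^{\sigma/2}$. For larger $P$ we have $X^\eps\le P^{2\eps/\sigma}$. Consequently, for $q\ge1$,
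\begin{equation}\label{epsrem}
\int_0^T|D|^{2q}\ll X^\eps\ \text{ for all }\eps>0\quad\Longrightarrow\quad\text{every $p>2q$ is admissible.}
\end{equation}

Robert and Sargos \cite[Theorem 2]{RS} showed that $|n_1^c+n_2^c-n_3^c-n_4^c|\le1$ has $O(X^{2+\eps}+X^{4-c+\eps})$ integer solutions in $(X,2X]^4$. Hence
\[
\int_0^T|D|^4\ll X^\eps(1+X^{c-2}).
\]
Together with \eqref{epsrem}, this proves (ii) for $c<2$.

For $2<c<3$ it gives $\meas(\cE)\ll X^\theta P^2$, where $\theta=c-2+\eps<1$. We also have
\[
K(t)\ll(1+|t|)^{-2}+|t|^{1/6}X^{-1/2},
\]
by \eqref{K2} if $|t|\le X^{3/2}$, and by the third derivative test otherwise. Taking $T_0$ to be a small multiple of $X^3/P^6$ in \eqref{subdiv} gives $\meas(\cE)\ll P+X^{c-3}P^7$. Combining the two bounds,
\[
\meas(\cE)\ll P+(X^{c-3}P^7)^\theta(X^\theta P^2)^{1-\theta}\ll P^{2+5\theta}.
\]
This completes the proof of (ii).

For (iii), put $q=k(k+1)/2$ and
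\[
F(\boldsymbol\alpha,t)=\sum_{X<n\le2X}a_ne(\alpha_1n+\dots+\alpha_{k-1}n^{k-1}+t\xi_n).
\]
The first $k$ derivatives of the curve $\Gamma(x)=(x,\dots,x^{k-1},x^c)$ are linearly independent on $[1,2]$. The decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} holds for such curves \cite[\S3.3]{GLYZ}. It shows that $|\sum_na_ne(\mathbf z\cdot\Gamma(n/X))|^{2q}$ has mean $O(X^{q+\eps})$ on any ball in $\bR^k$ of radius $X^k$. By periodicity in the first $k-1$ coordinates,
\[
\int_0^{X^k}\int_{[0,1]^{k-1}}|F(\boldsymbol\alpha,t)|^{2q}\d\boldsymbol\alpha\d t\ll X^{q+k+\eps}.
\]
For fixed $t$, the trigonometric polynomial $F^q$ has $O(X^{k(k-1)/2})=O(X^{q-k})$ frequencies. By Cauchy's inequality and Parseval's identity,
\[
|XD(t)|^{2q}=|F(\mathbf0,t)|^{2q}\ll X^{q-k}\int_{[0,1]^{k-1}}|F(\boldsymbol\alpha,t)|^{2q}\d\boldsymbol\alpha.
\]
Since $T\le X^k$, we obtain $\int_0^T|D|^{2q}\ll X^\eps$, and \eqref{epsrem} gives (iii).

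\section{Applying transference}\label{sec5}

From now on, $s\ge4$ and $1<c<c^\ddag(s)$. Note that $s>2c$, and that $k=\lfloor\sqrt s-1/2\rfloor$ satisfies $k(k+1)<s$. By Theorem \ref{mean}, we may fix an admissible $p\in(s-1,s)$.

\subsection{Restriction for the weight, and trivial solutions}

\begin{lemma}\label{restrict}
If $|f|\le\nu$, then $\int_0^1|\hat f|^p\ll N^{p-1}$, and hence $\int_0^1|\hat f|^s\ll N^{s-1}$.
\end{lemma}

\begin{proof}
The terms with $X<n\le2X$ contribute
\[
\sum_{j\ge0}\frac{(-2\pi i\alpha)^j}{j!}\sum_{X<n\le2X}f(\lfloor n^c\rfloor)\{n^c\}^je(\alpha n^c)
\]
to $\hat f(\alpha)$. The inner coefficients are $O(X^{c-1})$, so this has $L^p[0,1]$ norm $O(X^{c-c/p})$. Summing over dyadic $X\ll N^{1/c}$ gives the first bound. The second follows since $\|\hat f\|_\infty\ll N$.
\end{proof}

\begin{lemma}\label{trivial}
For $i\ne j$, we have
\[
\sum_{\substack{\bc\cdot\bx=0\\x_i=x_j}}\nu(x_1)\cdots\nu(x_s)\ll N^{s-1-\frac{s-2c}{c(s-2)}}.
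\]
\end{lemma}

\begin{proof}
By orthogonality and H\"older's inequality, the sum is at most $\|\nu\|_2^2\int_0^1|\hat\nu|^{s-2}$. We have $\int_0^1|\hat\nu|^2=\|\nu\|_2^2\ll N^{2-1/c}$. Interpolating between this and the $s$th moment in Lemma \ref{restrict} gives
\[
\int_0^1|\hat\nu|^{s-2}\ll N^{s-3+\frac{2(c-1)}{c(s-2)}},
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The argument is the standard one of \cite{Gre,CLP,CCH}. Write
\[
\Lambda(f)=\sum_{\bc\cdot\bx=0}f(x_1)\cdots f(x_s)=\int_0^1\prod_{i\le s}\hat f(c_i\alpha)\d\alpha.
\]
Let $f_j$ be the restriction of $\nu$ to the $j$th colour class, and let $\tau>0$ be a small constant. Put
\[
\Sigma=\{\alpha\in[0,1]:\max_j|\hat f_j(\alpha)|\ge\tau N\}.
\]
Each $\hat f_j$ has derivative $O(N^2)$, so Lemma \ref{restrict} shows that $\Sigma$ is covered by $O_\tau(1)$ intervals of length $1/N$. By the pigeonhole principle, the Bohr set
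\[
B=\{b\in\bZ:|b|\le\tau N,\ \|b\alpha\|\le2\tau\text{ for all }\alpha\in\Sigma\}
\]
has $|B|\gg_\tau N$. Put $\omega=1_B/|B|$ and $g_j=f_j*\omega*\omega$. Then $|\hat g_j|\le|\hat f_j|$. Considering $\Sigma$ and its complement separately, we also see that $\|\hat f_j-\hat g_j\|_\infty\ll\tau N$. By H\"older's inequality and Lemma \ref{restrict},
\begin{equation}\label{compare}
\Lambda(f_j)-\Lambda(g_j)\ll\|\hat f_j-\hat g_j\|_s\|\hat f_j\|_s^{s-1}\ll\tau^{1-p/s}N^{s-1}.
\end{equation}

Since $\int_0^1|\hat\omega|^2=1/|B|$, Proposition \ref{decay} gives
\[
\sum_{j\le r}g_j(x)=1_{[N]}*\omega*\omega(x)+O_\tau(N^{-\chi}).
\]
For large $N$, we therefore have $\max_jg_j(x)\ge1/(2r)$ whenever $2\tau N<x\le(1-2\tau)N$. Colour each $x\in[N]$ by an index $j$ which maximises $g_j(x)$. Frankl, Graham and R\"odl \cite{FGR} proved that, under \eqref{rado}, any $r$-colouring of $[N]$ has $\gg N^{s-1}$ monochromatic solutions to $\bc\cdot\bx=0$. Only $O(\tau N^{s-1})$ solutions have a coordinate outside the above interval. For small $\tau$, it follows that $\sum_j\Lambda(g_j)\gg N^{s-1}$, with an implied constant independent of $\tau$.

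Taking $\tau$ small enough in \eqref{compare}, we find $j$ with $\Lambda(f_j)\gg N^{s-1}$. By Lemma \ref{trivial}, solutions with a repeated coordinate contribute $o(N^{s-1})$. The $j$th colour class therefore contains a solution to \eqref{eq}.

\subsection{Proof of Theorem \ref{density}}

We use the following case of \cite[Theorem 4.3]{CCH}. Let $s\ge4$ and $c_1+\dots+c_s=0$. Suppose that a non-negative weight $\nu$ on $[N]$ obeys the conclusion of Proposition \ref{decay}, and that of Lemma \ref{restrict} for some $p\in[s-1,s)$. Suppose also that the solutions with a repeated coordinate have total weight $O(N^{s-1-\eta})$, for some $\eta>0$. Then any subset $A$ of the support of $\nu$ without solutions to \eqref{eq} satisfies
\[
\sum_{x\in A}\nu(x)\le N\exp\bigl(-C_0^{-1}(\log\log N)^{1/7}\bigr)
\]
for large $N$, where $C_0>0$ is independent of $N$ and $A$.

We have verified these hypotheses. Moreover, $\sum_{x\in A}\nu(x)\ge\sum_{n\le|A|}cn^{c-1}\ge|A|^c$. Since $|\PS_c(N)|\sim N^{1/c}$, the theorem follows on taking $c$th roots.

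\end{document}
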